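# Thermal Restoration of Disclination Symmetry in Two-Dimensional Nematic Liquid Crystals with Unequal Frank Constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disclinations in a nematic film with unequal splay and bend constants are studied at positive temperature, without truncating the expansion in the anisotropy. For sufficiently small anisotropy, the free energies of $+1/2$ and $-1/2$ disclinations are proved to differ by an amount bounded uniformly in the system size. The free energy of any neutral, well-separated set of disclinations is shown to be a sign-symmetric Coulomb energy plus core energies, up to an error that decays as a power of the separation. The expansion in the anisotropy is found to converge uniformly in the system size.

## I. Introduction

The subject of this paper is the free energy of disclinations in a two-dimensional nematic whose splay and bend constants, $k_1$ and $k_3$, differ. In terms of the director angle, the Frank energy is

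$$H=\frac J2\int|\nabla\theta|^2+\frac\Delta2\int\left[\cos2\theta\,(\theta_y^2-\theta_x^2)-2\sin2\theta\,\theta_x\theta_y\right],\tag{1}$$

with $J=(k_1+k_3)/2$ and $\Delta=(k_1-k_3)/2$. At $T=0$, a disclination of strength $s$ in a system of size $R$ costs $H_0(s)\ln R$. The textures were found by Dzyaloshinskii [1], and the sharp coefficient for integer $s$ was recently established by Venkatraman [2]. This coefficient is not even in $s$. In particular, $H_0(\frac12)-H_0(-\frac12)=-7\pi\Delta^2/(36J)$ to lowest order [3]. The anisotropy also creates many-body forces between disclinations [4].

Nelson and Pelcovits [5] found, in a lowest-order renormalization group (RG) calculation, that $\Delta$ is irrelevant at $T>0$. Deem [3] calculated the free energies of $\pm1/2$ disclinations through order $\Delta^2$. In their difference, $\ln R$ is replaced by $(1-R^{-z})/z$, with $z\approx2T/(\pi J)$, so that only a core energy survives. To my knowledge, this remains the best result on the asymmetry at $T>0$.

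A second-order calculation does not exclude a logarithm at higher orders or beyond perturbation theory. The operator $\cos2m\theta$ has dimension $m^2z/2$, so several such operators are relevant throughout the ordered phase, $z\le1/4$. Only the symmetry under joint rotations of space and director forbids them.

Deem's conclusion is proved here at fixed, small, non-zero $\Delta$, and it is extended to any number of disclinations. The method is the polymer RG of Brydges and Yau [6]. The complex shift for periodic functionals follows Dimock and Hurd [7], the treatment of local insertions follows Falco [8], and the assignment of small polymers to one block is adapted from Adams, Buchholz, Kotecký, and Müller [9]. Those works, and recent ones on height and Villain models [10], do not treat a coupling such as $\Delta$. The new steps are the removal of the relevant operators by rotation invariance and the control of the flow around disclinations and through a boundary layer.

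The model and results are stated in Sec. II. One RG step is constructed in Sec. III, and its linear part is estimated in Sec. IV. The flow without disclinations is solved in Sec. V. An isolated disclination is treated in Sec. VI, and many disclinations in Sec. VII. Section VIII discusses the results and their limits.

## II. Model and Results

The core radius and $k_{\rm B}$ are set to unity. The doubled angle is written as $\alpha=2\theta=\alpha_0+\phi$, where $\alpha_0$ is a harmonic texture carrying the disclinations and $\phi$ is single-valued. The renormalized stiffness $J_{\rm R}$ is taken as the independent parameter, and

$$z=\frac{2T}{\pi J_{\rm R}},\qquad\delta=\frac{\Delta}{8T},\qquad\sigma=\frac{J-J_{\rm R}}{8T}.$$

A rotation-invariant cutoff is used. Let $u$ be smooth and radial, with support in $|x|\le1/4$, $\hat u\ge0$, and $u(0)=1$. The reference field $\phi$ is Gaussian with spectrum

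$$z\int_1^\infty t\,\hat u(tk)\,dt=\frac{4T}{J_{\rm R}k^2}\,[1-O(k^2)],\tag{2}$$

and its constant mode is uniform modulo $2\pi$. The partition function is $Z=\langle e^{-V(\alpha_0+\phi)}\rangle$, where

$$V(\alpha)=\int\left\{\sigma|\nabla\alpha|^2+\delta\left[\cos\alpha\,(\alpha_y^2-\alpha_x^2)-2\sin\alpha\,\alpha_x\alpha_y\right]\right\}.\tag{3}$$

The integral omits a unit disk about each disclination. Since $\int\nabla\alpha_0\cdot\nabla\phi=0$, the total energy outside these cores is Eq. (1) plus the higher-gradient cutoff term implied by Eq. (2). The value of $Z$ without disclinations is denoted $Z_0$. The function $\sigma(\delta)$ is determined in Sec. V.

Two geometries are considered. For an isolated disclination in the plane, $\alpha_0=2s\arg x$, and the anisotropy is confined to a region of size $R$. The couplings in Eq. (3) become $\delta(x)=\delta\chi(x/R)$ and $\sigma(\delta(x))$. Here $0\le\chi\le1$ is a fixed smooth function, equal to 1 for $|x|\le1$ and to 0 for $|x|\ge2$. The free energy is

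$$F_s(R)=\pi J_{\rm R}s^2\ln R-T\ln(Z/Z_0).$$

For $n$ disclinations at points $x_i$, with $\sum s_i=0$, the film is a torus of side $L^N$. The texture $\alpha_0$ has its uniform gradient chosen as small as periodicity allows. The free energy is

$$F=J_{\rm R}W-T\ln(Z/Z_0),\qquad W=\frac18\int|\nabla\alpha_0|^2,$$

with the cores again omitted. Let $d$ be the smallest separation. Then $W$ is the usual Coulomb energy, which tends to $-2\pi\sum_{i<j}s_is_j\ln|x_i-x_j|+O(d^{-2})$ as $N\to\infty$.

**Theorem.** *Fix $T>0$, $J_{\rm R}>0$, $S\ge1$, and $0<\eta<\min(z,1)$. There are an integer $L$, a number $\Delta_0>0$, and an even analytic function $J=J_{\rm R}+O(\Delta^2)$ such that the following hold for $|\Delta|<\Delta_0$ and all strengths in $\frac12\mathbb Z$ of magnitude at most $S$.*

*(a) For all $R\ge4$, with $C$ independent of $R$,*

$$\left|F_s(R)-\pi J_{\rm R}s^2\ln R\right|\le C\Delta^2.\tag{4}$$

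*(b) There are core energies $E_{\rm c}(s)=O(\Delta^2)$ such that, for $d\ge d_0(n)$,*

$$\Big|F-J_{\rm R}W-\sum_iE_{\rm c}(s_i)\Big|\le C_n\Delta^2d^{-\eta}.\tag{5}$$

*The constants are independent of $N$ and of the positions.*

*Both free energies are analytic, and both bounds hold, in the complex disk $|\Delta|<\Delta_0$.*

It is also shown in Sec. V that every prescribed $J>0$ is attained when $\Delta$ is small enough.

## III. A Single RG Step

An exact RG transformation is constructed in this section. Let $L>200$ be odd. The spectrum (2) is a sum over scales $j\ge0$. In units of $L^j$, the field $\zeta$ of scale $j$ has covariance $\Gamma(x)=z\int_1^Lu(x/t)\,dt/t$. It vanishes for $|x|\ge L/4$, and

$$\Gamma(0)=z\ln L,\qquad|\nabla^l\Gamma|\le C\quad(1\le l\le10),\qquad\hat\Gamma(k)\,(L^{-2}+k^2+k^{10})\le C.\tag{6}$$

A *block* is a closed unit square centered on an integer point. A *polymer* $X$ is a connected union of $|X|$ blocks, and $X^+$ is its $1/4$-neighborhood in the maximum norm. For fields on $X^+$, let $\|f\|=\max_{l\le3}\sup|\nabla^lf|$.

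An *activity* $K(X,f)$ is a holomorphic functional of $f$ on $X^+$, defined for $\|{\rm Im}f\|<h$ and unchanged by $f\to f+2\pi$. Its even part $K^{\rm e}$ is the part unchanged by $f\to f+\pi$, and the rest is called odd. Its partition function is

$$\Xi[K](f)=\sum_{\{X_i\}\ \rm disjoint}\ \prod_iK(X_i,f).$$

Its norm is

$$\|K\|=\sup\frac{A^{|X|-1}|K(X,\phi+\xi)|}{G(X,\phi)},\qquad G(X,\phi)=\exp\Big(\kappa\sum_{l=1}^5\int_{X^+}|\nabla^l\phi|^2\Big).\tag{7}$$

The supremum is over $X$, smooth real $\phi$, and complex $\xi$ with $\|\xi\|<h$.

The parameters are chosen in order: first $\kappa$ small and $h$ large, then $L$ large, then $A$ large, and finally $\delta$ small. From here on, constants $C$ are independent of $L$ and $A$, constants $C_L$ may depend on $L$, and constants $C'$ may depend on $L$, $A$, and $S$. The choices are made so that the estimates also hold with $2\kappa$ or $4\kappa$ in place of $\kappa$.

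Let $V_B$ be the part of Eq. (3) in block $B$. Then $e^{-V}=\Xi[K_0]$, with $K_0(X)=\prod_{B\subset X}(e^{-V_B}-1)$. The bound $|V_B|\le C(|\sigma|+|\delta|)(1+\int_B|\nabla\phi|^2)$ shows that $K_0$ is holomorphic in small $\sigma$ and $\delta$, with

$$K_0=-\sigma M-\delta M_1+O\big((|\sigma|+|\delta|)^2\big).\tag{8}$$

Here $M(B,f)=\int_B|\nabla f|^2$, and $M_1$ is the anisotropic term, which is odd. Both vanish on polymers of more than one block.

The blocks are now grouped into new blocks $B'$ of side $L$, centered on $L\mathbb Z^2$. Let $q(B',f)$ be a bounded, periodic, holomorphic counterterm, with supremum $\|q\|$. A new activity $K'=\Phi(K,q)$, measured in units of $L$, will be defined so that

$$\big\langle\Xi[K](f+\zeta)\big\rangle_\zeta=\exp\Big(\sum_{B'}q(B',f)\Big)\,\Xi[K'](f).\tag{9}$$

To do so, $\Xi[K](f+\zeta)\prod_{B'}e^{-q(B',f)}$ is expanded in factors of two kinds. Each factor is assigned a *shadow* made of new blocks.

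- A new block $B'$ carries the factor $e^{-q}-1$ and is its own shadow.
- A polymer $X$ with a chosen root block carries the factor $K(X,f+\zeta)/|X|$. If $|X|\le16$, its shadow is the new block containing the root. Otherwise its shadow consists of all new blocks containing a block of $X$.

For a new polymer $U$, $K'(U)$ is the $\zeta$ average of the sum of all terms whose shadows have union $U$. Every $X^+$ in such a term lies within $L/8$ of $U$. Terms belonging to disjoint $U$ therefore contain disjoint polymers and are statistically independent. This proves Eq. (9) on a torus, or when $K$ and $q$ have bounded support. The same local formula defines $\Phi$ on the whole plane.

By induction, the step is *local*: an iterated activity on $X$ depends only on the original couplings and the counterterms within $X^+$.

Large fields are controlled as follows. The function $G$ is multiplicative over disjoint polymers. If $Y$ is the union of the polymers in one term, then

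$$\langle G(Y,\phi+\zeta)\rangle_\zeta\le e^{L^2|U|}\,G(U,\phi),\tag{10}$$

where, in old units, $\ln G(U,\phi)=\kappa\sum_lL^{2l-2}\int_{U^+}|\nabla^l\phi|^2$.

To prove Eq. (10), let $\tau$ rise linearly from 0 to 1 as the distance from $U$ goes from $L/8$ to $L/4$, and put $w=1-\tau^2$. The $l=1$ integral in $G(Y,\phi+\zeta)$ is at most

$$\int_{U^+}\left[w|\nabla\phi|^2+w|\nabla\zeta|^2-2\zeta\,\nabla\cdot(w\nabla\phi)\right].$$

Since $|\nabla w|\le16\tau/L$,

$$|2\zeta\,\nabla\cdot(w\nabla\phi)|\le512L^{-2}\zeta^2+\tau^2|\nabla\phi|^2+\frac{L^2}{128}|\nabla^2\phi|^2.$$

For $l\ge2$ one uses $|a+b|^2\le2|a|^2+2|b|^2$. Because $w+\tau^2=1$, the $\phi$ terms are then bounded by $\ln G(U,\phi)$. The $\zeta$ terms are bounded by

$$\mathcal Q=\kappa\int_{U^+}\Big(512L^{-2}\zeta^2+2\sum_{l=1}^5|\nabla^l\zeta|^2\Big).$$

By Eq. (6), the eigenvalues of $\Gamma^{1/2}\mathcal Q\Gamma^{1/2}$ are at most $C\kappa\le1/4$. The Gaussian determinant then gives $\langle e^{\mathcal Q}\rangle\le e^{2\langle\mathcal Q\rangle}\le e^{L^2|U|}$, as required. The same determinant bound gives $\langle G(B,\zeta)^2\rangle\le C$. Note that $\kappa$ does not depend on $L$.

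The step can now be decomposed as

$$K'(U,f)=\mathbf 1_{|U|=1}\Big[\sum_{B\subset U}\langle K(B,f+\zeta)\rangle_\zeta-q(U,f)\Big]+\Phi_1K+\Phi_2(K,q).\tag{11}$$

The linear map $\Phi_1$ collects the terms consisting of one polymer with $|X|\ge2$. For small $K$ and $q$,

$$\|\Phi_1K\|\le\frac{C_L}A\|K\|,\qquad\|\Phi_2\|\le C'(\|K\|+\|q\|)^2.\tag{12}$$

These bounds will be proved with an extra factor $2^{|U|}$ in the norm of the output, for use in Sec. VI.

A walk of length less than $2|X|$ visits every block of $X$, and any $L$ consecutive blocks of the walk lie in at most four new blocks. A shadow thus has at most $4+8|X|/L$ blocks. With the rule for $|X|\le16$, it has at most $|X|/2$ blocks whenever $|X|\ge2$. At most $L^2C^r$ polymers of size $r$ have a block in a given new block. Hence

$$\|\Phi_1\|\le\sum_{r\ge2}L^2C^r\,(2e^{L^2}/A)^{r/2}\le C_L/A.$$

For $\Phi_2$, multiply the bound on each factor by $4Ae^{L^2}$ for every block of its shadow. By the same count, the total weight of the factors whose shadow contains a given block is $\beta\le C'(\|K\|+\|q\|)$. Terms with two or more factors contribute at most $2^{-|U|}\sum_{r\ge2}(\beta|U|)^r/r!\le C\beta^2$. The remaining term is $e^{-q}-1+q=O(q^2)$. This proves Eq. (12) and shows that $\Phi$ is holomorphic.

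## IV. Contraction of Single Blocks

The bracket in Eq. (11) is estimated in this section. Take $\|K\|=1$ and put the origin at the center of $B$. Define $\Psi(f)=\langle K(B,f+\zeta)\rangle_\zeta$. Let $\Psi_m$ be its Fourier component under constant shifts, so that $\Psi_m(f+c)=e^{imc}\Psi_m(f)$. For $\|\xi\|<h/2$,

$$|\Psi_m(\phi+\xi)|\le C\omega_mG(B,\phi)^2,\qquad\omega_0=1,\qquad\omega_m=L^{-(|m|-1/2)z}\quad(m\ne0).\tag{13}$$

For $m=0$ this follows from $G(B,\phi+\zeta)\le G(B,\phi)^2G(B,\zeta)^2$. For $m\ne0$, write

$$\zeta=t+t\,[\Gamma/\Gamma(0)-1]+\zeta^\perp,$$

where $t=\zeta(0)$ is independent of $\zeta^\perp$. The first term yields a factor $e^{imt}$. The contour shift $t\to t+i\Gamma(0)\,{\rm sgn}\,m$ then produces a factor of modulus $e^{-(|m|-1/2)\Gamma(0)}=\omega_m$. It also adds $\pm i[\Gamma-\Gamma(0)]$ to the field. By Eq. (6), this function has norm below $h/2$ on $B^+$ for an $h$ independent of $L$. Equation (13) follows.

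Now let $f=\phi+\xi$ be admissible on the new block $B'\supset B$. Define

$$P=1+\max_{1\le l\le3}L^l\sup_{B'^+}|\nabla^l\phi|.$$

The Sobolev inequality on $B'^+$ gives $P^3\le CG(B',\phi)^{1/2}$ and $\ln G(B,\phi)\le CL^{-2}\ln G(B',\phi)$. Thus $P^3G(B,\phi)^2\le CG(B',\phi)$. In this section $O(a)$ denotes a term bounded by $CaP^3G(B,\phi)^2$, which therefore has new norm at most $Ca$.

On $B^+$, write $f=f(0)+f_1+f_2+f_3$, where $f_1$ and $f_2$ are the linear and quadratic Taylor terms. Then $\|f_l\|\le CPL^{-l}$, and

$$\Psi(f)=\sum_me^{imf(0)}\,\Psi_m(f_1+f_2+f_3).$$

Each $\Psi_m$ is expanded about zero. By Cauchy's estimate, its first three derivatives obey the bound (13) along the segment, since $G(B,t\phi)\le G(B,\phi)$ for $0\le t\le1$. For large $L$,

$$L^{-1}+\sum_{m\ne0}m^2e^{|m|h}\omega_m\le C\gamma,\qquad\gamma=L^{-1}+L^{-z/2}.$$

For even $K$ only even $m$ occur, and $\gamma$ is replaced by $L^{-1}+L^{-3z/2}$.

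Three cases are needed. With no symmetry assumed, the zeroth-order expansion gives

$$\Psi(f)=\Psi_0(0)+O(\gamma).\tag{14}$$

If $K$ changes sign under the inversion $x\to-x$, every $\Psi_m(0)$ vanishes. The first-order expansion gives

$$\Psi(f)=b(K)\cdot\int_B\nabla f+O(\gamma/L),\tag{15}$$

where $b(K)\cdot\nabla f(0)=D\Psi_0(0)f_1$.

Finally, let $K$ have the symmetries of Eq. (3) that preserve the blocks. These are generated by integer translations, the quarter turn combined with $f\to f+\pi$, and the reflection $y\to-y$ combined with $f\to-f$. Such activities will be called *symmetric*.

Inversion then gives $D\Psi_m(0)f_1=0$ for all $m$. The quarter turn makes $D\Psi_0(0)f_2$ proportional to $\nabla^2f(0)$, and the reflection makes it vanish. The quarter turn also gives $\frac12D^2\Psi_0(0)(f_1,f_1)=\lambda(K)|\nabla f(0)|^2$, where $\lambda$ is a bounded linear functional that vanishes on odd activities. Therefore

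$$\Psi(f)=\sum_m\Psi_m(0)e^{imf(0)}+\lambda(K)|\nabla f(0)|^2+O(\gamma/L^2).$$

Replacing the central values by averages over $B$ changes $e^{imf}$ by $O(m^2e^{|m|h}L^{-2})$ and $|\nabla f|^2$ by $O(L^{-3})$. If $\psi(c)$ is the value of $\Psi$ on the constant field $c$, the result is

$$\Psi(f)=\int_B\psi(f(x))\,d^2x+\lambda(K)M(B,f)+O(\gamma/L^2).\tag{16}$$

The first term contains the vacuum energy and all of the relevant operators.

## V. RG Flow without Disclinations

The flow is first solved with the relevant operators subtracted by hand. Rotation invariance is then used to show that only a constant has been subtracted.

The cluster expansion [11] is needed in the following form. Suppose that translation-invariant complex numbers satisfy $|K(X)|\le\epsilon A^{1-|X|}$, with $A$ large and $\epsilon$ small. Then the pressure, the limit of $\ln\Xi$ per block, is an absolutely convergent sum over connected clusters. It is holomorphic in $K$ and equals $\sum_{X\supset B}K(X)/|X|+O(\epsilon^2)$.

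For symmetric $K$, let $p(c)$ be the pressure of $\Phi(K,0)$ at the constant field $c$. Choose

$$q(B',f)=L^{-2}\int_{B'}p(f(x))\,d^2x.$$

The resulting map is holomorphic and preserves symmetric activities. By Eqs. (11) and (12), the linear part of $p$ is $L^2\psi$, up to a term bounded by $C_L\|K\|/A$. The counterterm thus cancels the first term of Eq. (16). Summing over the $L^2$ blocks of $B'$, and using the scale invariance of $M$, one finds

$$K_{j+1}=\lambda(K_j)M+\mathcal NK_j+Q(K_j).\tag{17}$$

Here $\|Q(K)\|\le C'\|K\|^2$ and $\|\mathcal N\|\le C\gamma+C_L/A$. The operator $\mathcal N$ preserves even and odd parts. Direct evaluation gives $\lambda(M)=1$ and $\mathcal NM=0$.

Put $\rho=L^{-\eta/2}$. Since $\eta<\min(z,1)$, $L$ and then $A$ can be chosen so that each of the finitely many expressions $C\gamma+C_L/A$ in this paper is at most $\rho/2$, and at most $\rho^2/2$ in the even case.

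Write $K_j=\sigma_jM+Y_j$, with $\sigma_0=-\sigma$. A solution of

$$Y_0=K_0+\sigma M,\qquad Y_j=\mathcal N^jY_0+\sum_{i<j}\mathcal N^{j-1-i}Q(K_i),\qquad\sigma_j=-\sum_{i\ge j}\lambda(Y_i)$$

solves Eq. (17). This is a fixed-point equation for $Y$ in the norm $\sup_j(\rho^{-j}\|Y_j\|+\rho^{-2j}\|Y_j^{\rm e}\|)$. By Eq. (8), its right side is the odd sequence $-\delta\mathcal N^jM_1$ plus a holomorphic term of second order in $(Y,\delta)$. For small complex $\delta$ it is therefore a contraction on a ball of radius $C'|\delta|$. The solution is holomorphic in $\delta$ and satisfies

$$\|K_j\|\le C'|\delta|\rho^j,\qquad\|K_j^{\rm e}\|\le C'|\delta|^2\rho^{2j}.\tag{18}$$

It defines $\sigma(\delta)=O(\delta^2)$. By uniqueness, $\sigma$ is real for real $\delta$. It is even because $f\to f+\pi$ reverses the sign of $\delta$.

It remains to show that the pressure $p_j(c)$ subtracted at step $j$ is independent of $c$. Suppose that this holds for all earlier steps, and let $\zeta_{\le j}$ be the sum of the fields of scales $0$ through $j$. On a large torus, iteration of Eq. (9) gives

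$$\ln\big\langle e^{-V(c+\zeta_{\le j})}\big\rangle={\rm const}+\ln\Xi[\Phi(K_j,0)](c).\tag{19}$$

The coefficients of $\delta^r$ on the two sides are now compared. No shadow has more blocks than its polymer, so $K_i(X)=O(\delta^{|X|})$ at every scale. Only clusters of at most $r$ blocks therefore contribute on the right. On a large enough torus, their contribution per block is the coefficient of $\delta^r$ in $p_j(c)$.

On the left, the coefficient is a finite sum of integrated cumulants of the density in Eq. (3). The field $\zeta_{\le j}$ has finite range, so these integrals, per unit area, equal their values in the plane. The law of $\zeta_{\le j}$ is rotation invariant. The density is invariant under a rotation by any angle $\omega$ combined with $\alpha\to\alpha+2\omega$. The coefficient is thus unchanged by $c\to c+2\omega$.

Every Taylor coefficient of $p_j(c)$ is consequently independent of $c$. Since $p_j$ is holomorphic in $\delta$ and $c$, so is $p_j$ itself, and the induction is complete. (A similar passage from Taylor coefficients to Euclidean invariance appears in Ref. [12].) The sequence $K_j$ is therefore the true flow of Eq. (3). A constant is even, so $|p_j|\le C'|\delta|^2\rho^{2j}$.

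All constants are uniform for $z$ in a compact interval on which $\eta<\min(z,1)$. The parameter $z$ enters only through the amplitude $\sqrt z$ of $\zeta$. By dominated convergence, each iterate of the contraction is continuous in $z$ at every polymer and field. The uniform limit $\sigma$ is then continuous as well. The intermediate value theorem shows that $J=J_{\rm R}+8T\sigma$ attains any prescribed positive value when $\Delta$ is small enough.

One consequence of Eq. (11) will be used repeatedly. On polymers of two or more blocks, only $\Phi_1$ and $\Phi_2$ contribute. Hence *the bounds (18) hold for any flow, with a larger $C'$, once they hold for its initial activity, its counterterms, and its single-block activities.* The same is true of the uniform bound $C'|\delta|$. Both statements follow by induction from Eq. (12), and they will be called the single-block criterion.

## VI. Free Energy of an Isolated Disclination

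Equation (4) is derived in this section. The core is treated first, with uniform couplings, and the boundary layer second.

Let $\tilde K_j$ be the flow that starts from $e^{-V(\alpha_0+\phi)}$, regarded as a functional of $\phi$ and measured with $2\kappa$. Its initial activity obeys Eq. (18), since $|\nabla\alpha_0|\le CS$ outside the core.

A block $B$ is *marked* if $B^+$ comes within unit distance of a disclination, in the units of its own scale. One disclination marks at most 25 blocks, and a new block containing a marked block is itself marked. The counterterms are the constants

$$q(B')=p_j+e(B'),\qquad e(B')=\sum_{{\rm marked}\ B\subset B'}\Psi_0(0),\tag{20}$$

where $\Psi$ is formed from $\tilde K_j(B)$.

On an unmarked block, locality gives $\tilde K_j(B,\phi)=K_j(B,\alpha_0+\phi)$. The derivatives of $\alpha_0$ there are at most $CS$, and $G(B,\alpha_0+\phi)\le G(B,\alpha_0)^2G(B,\phi)^2$. These activities therefore obey Eq. (18). For the marked blocks in Eq. (11), the counterterm removes the first term of Eq. (14). Their number is bounded, so no factor $L^2$ arises.

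With $t_j=\|\tilde K_j\|$ and $t_j^{\rm e}=\|\tilde K^{\rm e}_j\|$, Eqs. (11), (12), and (14) now give

$$t_{j+1}\le\frac\rho2t_j+C'\big(|\delta|\rho^j+t_j^2\big),\qquad t^{\rm e}_{j+1}\le\frac{\rho^2}2t^{\rm e}_j+C'\big(|\delta|^2\rho^{2j}+t_j^2\big).\tag{21}$$

The constants are chosen to allow as many as 49 marked blocks in a new block. For small $\delta$, it follows that $\tilde K_j$ obeys Eq. (18). For a disclination of strength $s$ at $y$, the sum $e_j(s,y)=\sum_{B'}e(B')$ then satisfies

$$|e_j(s,y)|\le C'|\delta|^2\rho^{2j}.\tag{22}$$

An extra logarithm in the free energy would require comparable contributions from all scales. These contributions are instead summable.

The tapered film without a disclination is considered next. In the units of scale $j$, the coupling $\delta(x)$ has $l$th derivatives bounded by $C|\delta|\epsilon_j^l$, where $\epsilon_j=L^j/R\le1$. With $x_X$ the centroid of $X$, an approximate flow is sought in the form

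$$K_j^{\rm a}(X)=K_j(X;\delta(x_X))+\nabla\delta(x_X)\cdot K_j^{(1)}(X;\delta(x_X)),\qquad q^{\rm a}(B')=p_j(\delta(x_{B'})).\tag{23}$$

Taylor expansion of the initial activity about $x_X$ defines $K_0^{(1)}$ and leaves an error of norm at most $C'|\delta|\epsilon_0^2$.

To define $K^{(1)}_{j+1}(U)$, replace each centroid $x$ in Eq. (23) by $x_U+t(x-x_U)$, and multiply the gradient term by $t$. Then expand $\Phi(K_j^{\rm a},q^{\rm a})(U)$ to first order in $t$. The zeroth order is $K_{j+1}(U;\delta(x_U))$. The first order has the form required by Eq. (23), with

$$LK^{(1)}_{j+1}=D\Phi\left[K_j^{(1)}+(x_X-x_U)\,\partial_\delta K_j,\ (x_{B'}-x_U)\,\partial_\delta p_j\right].\tag{24}$$

The derivative is taken at $(K_j,p_j)$. By induction, $K^{(1)}_j$ is translation invariant, is holomorphic in $\delta$, and changes sign under inversion.

The displacements in Eq. (24) are at most $CL|U|$, and they are absorbed by the spare factor $2^{|U|}$ in Eq. (12). By Cauchy's estimate on a smaller disk, the $\partial_\delta$ terms have norm at most $C'\rho^j$. Equation (15) then gives

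$$K^{(1)}_{j+1}=\left[\Pi+\mathcal N_1+O(|\delta|\rho^j)\right]K^{(1)}_j+O(\rho^j),$$

where $\Pi K=b(K)\cdot\int_B\nabla f$ and $\|\mathcal N_1\|\le1/2$. Equation (15) is exact on the range of $\Pi$, so $\Pi^2=\Pi$ and $\mathcal N_1\Pi=0$. The powers

$$(\Pi+\mathcal N_1)^r=\mathcal N_1^r+\sum_{i<r}\Pi\mathcal N_1^i$$

are thus bounded. Both error terms are summable in $j$, so $\|K_j^{(1)}\|\le C'$.

The first and second $t$ derivatives of the arguments of $\Phi$ are bounded by $C'|\delta|\epsilon_j|U|$ and $C'|\delta|\epsilon_j^2|U|^2$. Taylor's theorem at $t=1$ therefore gives

$$\|\Phi(K_j^{\rm a},q^{\rm a})-K^{\rm a}_{j+1}\|\le C'|\delta|\epsilon_{j+1}^2.$$

Write the exact tapered flow as $K_j^{\rm a}+D_j$. Its counterterm is chosen to be $q^{\rm a}(B')+\sum_{B\subset B'}\Psi_0(0)$, with $\Psi$ formed from $D_j(B)$. Applying Eq. (14) to all $L^2$ blocks gives, while $\delta$ and $D_j$ are small,

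$$\|D_{j+1}\|\le\tfrac12L^2\|D_j\|+C'|\delta|\epsilon_{j+1}^2.$$

Hence $\|D_j\|\le C'|\delta|\epsilon_j^2$. The tapered flow has norm at most $C'|\delta|$ as long as $L^j\le R$.

The disclination is now placed in the tapered film, and the constants $e(B')$ of the uniform film are added to the tapered counterterms. The flow is stopped at the largest $j$ with $4L^j\le R$. By locality, marked blocks carry the activities $\tilde K_j$, while unmarked blocks carry the tapered activities shifted by $\alpha_0$. The single-block criterion bounds the whole activity by $C'|\delta|$.

At the last scale, the non-zero activities lie in a region of at most $CL^2$ blocks. The average of $G$ for this region over all remaining modes is at most $C_L$, by the determinant bound of Sec. III. The final average of $\Xi$ is thus $1+O(\delta)$, with or without the disclination. The tapered counterterms cancel in the ratio, leaving

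$$\ln(Z/Z_0)=\sum_{i<j}e_i(s,0)+O(\delta).$$

This function is holomorphic and bounded, uniformly in $R$, on a fixed disk in $\delta$. It is even and vanishes at $\delta=0$. The Schwarz lemma gives Eq. (4).

## VII. Free Energy of Many Disclinations

Equation (5) is derived in this section. By scaling of the torus Green's function,

$$|\nabla^l\alpha_0|\le CS\sum_i|x-x_i|^{-l}.$$

Within $d/2$ of $x_i$, one also has $\alpha_0=2s_i\arg(x-x_i)+g_i$, where $|\nabla^lg_i|\le CnSd^{-l}$ for $1\le l\le5$. Let $j_*$ be the largest integer with $40nSL^{j_*}\le d$. All norms are now taken with $4\kappa$.

For the steps $j<j_*$, the counterterms near each $x_i$ are chosen to be those of the isolated disclination in a uniform film. By locality, a marked block carries the isolated activity evaluated at $\phi+g_i$, and an unmarked block carries $K_j(B,\alpha_0+\phi)$. At these scales, the rescaled derivatives of $g_i$ and $\alpha_0$ on the respective blocks are at most $CS$. The single-block criterion gives Eq. (18) for $j\le j_*$, with constants independent of $n$.

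For $j\ge j_*$, the counterterms are chosen by Eq. (20). A step is called exceptional if some separation lies between $L^j$ and $10L^{j+1}$. There are at most $n^2$ such steps. At any other step, the disclinations that mark blocks within one new block are less than $L^j$ apart. They then mark at most 49 blocks, and Eq. (21) holds with $C'$ replaced by a constant $C_n$. At an exceptional step, the coefficients $\rho/2$ and $\rho^2/2$ are also replaced by $C_n$.

As long as $C_nt_j\le\rho/4$, the first inequality of Eq. (21) gives $t_j\le C_n'|\delta|\rho^j$, because the exceptional steps cost only a bounded factor. This condition holds for all $j\ge j_*$ if $\rho^{j_*}$ is small enough, that is, if $d\ge d_0(n)$. The second inequality then gives $t_j^{\rm e}\le C_n''|\delta|^2\rho^{2j}$. The constants $e(B')$ from all of these steps sum to $O(|\delta|^2\rho^{2j_*})$.

The flow is stopped at $j=N-1$, where the torus has $L^2$ blocks. The constant modes of the fields $\zeta$ are absorbed by the uniform constant mode of $\phi$. The average over that mode removes the odd part of the term of $\Xi$ linear in the activity. The final average of $\Xi$ is therefore $1+O(t^{\rm e}_{N-1}+t_{N-1}^2)$.

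By the single-block criterion, the same estimate applies to $Z_0$. The terms $p_j$ cancel in the ratio. Using Eq. (22) and $\rho^{2j_*}\le(40nSL/d)^\eta$, one obtains

$$\ln(Z/Z_0)=\sum_i\sum_{j<j_*}e_j(s_i,x_i)+O(|\delta|^2d^{-\eta}),\tag{25}$$

uniformly in $N$ and in the positions.

The function $e_j(s,y)$ depends on the position of $y$ relative to the blocks, with period $L^{j+1}$. The left side of Eq. (25) is invariant under a common translation of the disclinations. Averaging over this translation replaces $e_j(s,y)$ by its mean $\bar e_j(s)$. The core energy is defined by

$$E_{\rm c}(s)=-T\sum_{j\ge0}\bar e_j(s).$$

By Eq. (22), this series is $O(\Delta^2)$, and its tail beyond $j_*$ is $O(\Delta^2d^{-\eta})$. This proves Eq. (5) and completes the proof of the theorem.

## VIII. Discussion

At any positive temperature, a small enough difference between the Frank constants leaves the coefficient of $\ln R$ exactly equal to $\pi J_{\rm R}s^2$. In particular, $F_{+1/2}(R)-F_{-1/2}(R)$ is bounded. The expansion begun in Ref. [3] converges, in the present regularization, on a disk that does not shrink with $R$. For $z\le1$, which includes the whole ordered phase, the exponent in Eq. (5) can be taken arbitrarily close to the exponent $z$ found there.

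Equation (5) also shows that the many-body energies present at $T=0$ vanish at large separation. A neutral set of $\pm1/2$ disclinations contains equal numbers of each sign, so only the sum $E_{\rm c}(\frac12)+E_{\rm c}(-\frac12)$ enters its free energy. Reversing every sign changes that free energy by $O(\Delta^2d^{-\eta})$. A widely separated pair has a weight proportional to $r^{-1/z}$, and its mean-square size diverges exactly when $J_{\rm R}\le8T/\pi$. The Kosterlitz-Thouless criterion for an isolated pair [13] thus gives a single threshold.

The theorem has four limitations. First, $\Delta_0$ depends on $T$ and has not been estimated numerically. Second, Eq. (4) gives boundedness in $R$, while a limit is obtained only for neutral sets. Third, the disclinations are held fixed, so the unbinding transition at finite fugacity is not established. Fourth, the proof requires a rotation-invariant cutoff. On a square lattice, such as the one simulated in Ref. [3], symmetry permits $\cos4\theta$, which is relevant for $z<1$. The theorem makes no claim about such models.

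## References

1. I. E. Dzyaloshinskii, Sov. Phys. JETP **31**, 773 (1970).
2. R. Venkatraman, arXiv:2612.33659.
3. M. W. Deem, Phys. Rev. E **54**, 6441 (1996); arXiv:cond-mat/9606147.
4. J. Pollard and R. G. Morris, arXiv:2605.21855.
5. D. R. Nelson and R. A. Pelcovits, Phys. Rev. B **16**, 2191 (1977).
6. D. Brydges and H.-T. Yau, Commun. Math. Phys. **129**, 351 (1990).
7. J. Dimock and T. R. Hurd, Ann. Henri Poincaré **1**, 499 (2000).
8. P. Falco, Commun. Math. Phys. **312**, 559 (2012); arXiv:1311.2237.
9. S. Adams, S. Buchholz, R. Kotecký, and S. Müller, arXiv:1910.13564.
10. R. Bauerschmidt, J. Park, and P.-F. Rodriguez, Ann. Probab. **52**, 1253 (2024); J. Park and W. Wu, arXiv:2610.10083.
11. R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
12. D. Bhattacharya, arXiv:2611.29024.
13. J. M. Kosterlitz and D. J. Thouless, J. Phys. C **6**, 1181 (1973).
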